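# Widths of Sobolev classes on compact manifolds in the full range of smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orders of the Kolmogorov and linear $n$-widths of the Sobolev classes $B_p^r$ in $L^q$ are determined on every compact Riemannian manifold, for all $1\le p,q\le\infty$ and all $r$ for which the embedding is compact. This removes the smoothness restrictions from a theorem of Brown and Dai. The critical smoothness, where a logarithm appears, is included, and the estimates are uniform in $r$ across it. In the critical case with $p=1$ and $2<q<4$ we also find the exact asymptotic constant for a natural equivalent norm, and we show that this formula fails for large $q$.

## 1. Introduction

Let $M$ be a compact connected smooth Riemannian manifold without boundary, of dimension $D\ge1$, with Laplace–Beltrami operator $\Delta$. The spaces $L^p$ are real and are taken with respect to the Riemannian probability measure $\sigma$. For $r>0$ put
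$$B_p^r=\{f\in L^p:\ \|(-\Delta)^{r/2}f\|_p\le1\},\qquad s=r/D.$$
For $\mathcal F\subset L^q$, the Kolmogorov and linear widths are
$$d_n(\mathcal F,L^q)=\inf_{X}\sup_{f\in\mathcal F}\inf_{v\in X}\|f-v\|_q,\qquad \delta_n(\mathcal F,L^q)=\inf_P\sup_{f\in\mathcal F}\|f-Pf\|_q,$$
where $X$ runs over subspaces of dimension at most $n$, and $P$ over bounded operators on $L^q$ of rank at most $n$. The class $B_p^r$ is relatively compact in $L^q$, modulo constants, exactly when $s>(1/p-1/q)_+$. Our aim is to find the orders of both widths under this condition alone.

We first recall what is known. On compact two-point homogeneous spaces, Brown and Dai [BD], continuing [BKLT], found the orders for all $(p,q)$. They assumed $s>1/p$ for $d_n$ when $q>\max\{p,2\}$, and $s>\max\{1/p,1/q'\}$ for $\delta_n$ when $p<2<q$. Geller and Pesenson [GP] extended this to homogeneous manifolds under the same restrictions, and Pesenson [Pe] proved the lower estimates on general manifolds. On intervals and Euclidean domains, the orders for smaller $s$ are known apart from one critical value; see Kashin [Ka2], Kulanin [Ku] and the survey [Vy].

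The critical value has been treated only recently. Malykhin [Ma1] found the widths of the Besov classes $B^1_{1,\vartheta}[0,1]$ in $L^q$; by embedding, this gives the critical lower bound below when $D=1$ and $1<p\le2$. In [Ma2] he proved $d_n(W_1^1[0,1],L^q)\asymp n^{-1/2}\log n$ for $2<q<\infty$. Guo [Gu] determined the approximation numbers of critical embeddings between Besov spaces on Lipschitz domains. Applied to Sobolev spaces with $1<p<2<q<\infty$ through the usual embeddings, Guo's theorem settles $q=p'$, and otherwise places the logarithmic exponent between $1/\min\{q,p'\}$ and $1/2$.

For $q>\max\{p,2\}$, define
$$\theta=1,\quad s_*=\frac1p\quad\text{if }p\le2;\qquad\quad \theta=\frac{1/p-1/q}{1/2-1/q},\quad s_*=\frac\theta2\quad\text{if }p>2 .$$

**Theorem 1.1.** *Let $1\le p,q\le\infty$, $s>(1/p-1/q)_+$ and $n\ge2$.*

(i) *If $q\le\max\{p,2\}$, then $d_n(B_p^r,L^q)\asymp n^{-s+(1/p-1/q)_+}$. If $q>\max\{p,2\}$, then*
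$$d_n(B_p^r,L^q)\asymp\begin{cases}n^{-s+(\frac1p-\frac12)_+}&\text{if }s>s_*,\\[2pt] (n^{-1}\log n)^{\theta/2}&\text{if }s=s_*,\ p>1,\\[2pt] n^{-1/2}\log n&\text{if }s=s_*,\ p=1,\\[2pt] n^{-\frac q2(s-\frac1p+\frac1q)}&\text{if }s<s_*.\end{cases}$$
*For $q=\infty$ only the first line occurs.*

(ii) *We have*
$$\delta_n(B_p^r,L^q)\asymp\begin{cases}d_n(B_p^r,L^q)&\text{if }p<2<q\le p',\\ d_n(B_{q'}^r,L^{p'})&\text{if }p<2<p'<q,\\ n^{-s+(\frac1p-\frac1q)_+}&\text{otherwise.}\end{cases}$$

The four lines in (i) are instances of one formula, which also describes the transition between them.

**Theorem 1.2.** *Let $\max\{p,2\}<q<\infty$. Put $\tau=1$ if $p=1$, and $\tau=2/\theta$ if $p>1$. Then*
$$d_n(B_p^r,L^q)\asymp\Phi(n):=n^{-\theta/2}\Big(\int_n^{2n^{q/2}}t^{\tau(s_*-s)}\,\frac{dt}t\Big)^{1/\tau},$$
*uniformly for $s$ in compact subsets of $(1/p-1/q,\infty)$. The same holds for $\delta_n$ if $p<2$ and $q\le p'$.*

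In the critical case with $p=1$ we can go beyond orders. We use the class
$$\widetilde B=\{f\in L^1:\ \inf_{c\in\mathbb R}\|(-\Delta)^{D/2}f-c\|_1\le1\},\qquad B_1^D\subset\widetilde B\subset2B_1^D .$$
Let $c_M=(2\pi)^{-D}v_D\operatorname{Vol}(M)$ be the Weyl constant, where $v_D$ is the volume of the Euclidean unit ball. For the unit sphere $\mathbb S^D$ it equals $2/D!$.

**Theorem 1.3.** *If $2<q<4$, then*
$$d_n(\widetilde B,L^q)=(1+o(1))\,c_M\Big(\frac q2-1\Big)\frac{\log n}{\sqrt n}.$$
*For every $2<q<\infty$, the ratio $R_n$ of $d_n(\widetilde B,L^q)$ to $c_M(q/2-1)n^{-1/2}\log n$ satisfies*
$$\max\{1,c\sqrt q\}\le\liminf R_n\le\limsup R_n\le C\sqrt q,$$
*where $c,C>0$ depend only on $M$. In particular, the asymptotic formula is false for large $q$.*

The pure power rates in Theorem 1.1 are the Euclidean ones. To our knowledge, the critical order for $2<p<q$, the uniform formula and the exact constant are new even on the circle. The critical lower bounds for $p\le2$ extend Malykhin's results to the classes $B_p^r$ in all dimensions. We do not decide whether $\lim R_n$ exists for $q\ge4$.

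Section 2 collects the facts that we quote. Section 3 contains four lemmas, from which Theorems 1.1 and 1.2 are deduced in Section 4. Theorem 1.3 is proved in Section 5.

We write $A\asymp B$ when the ratio lies between two positive constants. The constants $c,C$ may depend on $M,p,q$ and on a compact interval containing $s$, but never on $n$.

## 2. Harmonic analysis on $M$

Let $\rho$ be the geodesic distance and $B(x,t)$ the open ball. Put $\Lambda=\sqrt{-\Delta}$, and let $e_k$ be an orthonormal basis of eigenfunctions, $\Lambda e_k=\mu_ke_k$. The local Weyl law [Hö] states that, uniformly in $x$,
$$\sum_{\mu_k\le\mu}e_k(x)^2=c_M\mu^D+O(\mu^{D-1}),\qquad\mu\ge1.\tag{2.1}$$

If $F\in C_c^\infty[0,\infty)$ is constant near $0$ and $N\ge1$, the kernel $K$ of $F(\Lambda/N)$ satisfies, for every $k$,
$$|K(x,y)|+N^{-1}|\nabla_xK(x,y)|\le C_kN^D(1+N\rho(x,y))^{-k};\tag{2.2}$$
see [GP, Theorem 2.1]. By the uniform boundedness principle, $C_k$ is uniform over the bounded families of $F$ used below. Young's inequality gives $\|F(\Lambda/N)\|_{p\to q}\le CN^{D(1/p-1/q)_+}$.

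Fix a smooth nonincreasing $\eta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$m_j=2^{jD},\qquad V_j=\eta(2^{-j}\Lambda),\qquad A_j=V_j-V_{j-1},\qquad\widetilde A_j=V_{j+1}-V_{j-2}.$$
Then $\widetilde A_jA_j=V_{j+1}A_j=A_j$. Let $T_r$ equal $\Lambda^{-r}$ on functions of mean zero, and let it annihilate constants. For $j\ge1$ and $s>(1/p-1/q)_+$, the above bounds give
$$\operatorname{rank}V_j\le Cm_j,\qquad\|T_rA_j\|_{p\to q}+\|T_r(I-V_j)\|_{p\to q}\le Cm_j^{-s+(1/p-1/q)_+}.\tag{2.3}$$
By (2.1), there is $j_0$ such that for $j\ge j_0$
$$\text{the kernels of }T_rA_j\text{ and }T_rA_j^2\text{ are at least }cm_j^{1-s}\text{ on the diagonal.}\tag{2.4}$$

The Littlewood–Paley inequality $\|(\sum_{j\ge1}|\widetilde A_jg|^2)^{1/2}\|_p\le C\|g\|_p$ holds for $1<p<\infty$ [SS]. With $\bar p=\max\{p,2\}$ and $2\le q<\infty$, Minkowski's inequality and duality give
$$\sum_j\|\widetilde A_jg\|_p^{\bar p}\le C\|g\|_p^{\bar p},\qquad\Big\|\sum_j\widetilde A_jh_j\Big\|_q^2\le C\sum_j\|h_j\|_q^2.\tag{2.5}$$

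For an operator $T$, let $d_n(T)$ be the Kolmogorov width of the image of the unit ball, and let $\delta_n(T)=\inf_{\operatorname{rank}R\le n}\|T-R\|$. Let $S_n$ stand for either quantity. For $T_r:L^p\to L^q$ we have
$$S_{n+1}(B_p^r,L^q)\le S_n(T_r)\le2S_n(B_p^r,L^q).\tag{2.6}$$
Indeed, $T_r$ maps the unit ball into $2B_p^r$, and $f=\int f\,d\sigma+T_r\Lambda^rf$. For the first inequality with $S=\delta$, use $Pf=\int f\,d\sigma+R\Lambda^re^{t\Delta}f$. The operator $e^{t\Delta}$ is a contraction of $L^p$, and $\|T_r(I-e^{t\Delta})\|_{p\to q}\to0$ as $t\to0$ by (2.3).

A compact operator and its adjoint have the same $\delta_n$ [Hu]. Hence
$$\delta_n(T_r:L^p\to L^q)=\delta_n(T_r:L^{q'}\to L^{p'}),\tag{2.7}$$
since these two operators either coincide or one is the adjoint of the other.

Finally, we need the following widths of identity maps; see [Ka1, Gl2, GG] and [LGM, Chapters 13–14]. For $2<q<\infty$ and $p\le2$,
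$$S_k(\ell_p^m\to\ell_q^m)\le Cm^{1/q}k^{-1/2},\quad\text{provided that }q\le p'\text{ when }S=\delta.\tag{2.8}$$
For $p<\infty$,
$$S_k(\ell_p^m\to\ell_\infty^m)\le C\big(k^{-1}\log(e+m/k)\big)^{1/\bar p},\quad\text{provided that }p=1\text{ when }S=\delta.\tag{2.9}$$
For $k\le m$,
$$d_k(\ell_\infty^m\to\ell_1^m)=m-k,\qquad d_k(\ell_1^m\to\ell_2^m)=(1-k/m)^{1/2}.\tag{2.10}$$

## 3. Discretization and averaging inequalities on $M$

The first lemma is an analogue of [BD, Lemma 4.1] that needs no cubature formula.

**Lemma 3.1.** *For each $j\ge1$ there is $m\asymp m_j$ such that*
$$S_k(T_rA_j:L^p\to L^q)\le Cm_j^{-s+1/p-1/q}S_k(\ell_p^m\to\ell_q^m).$$

**Proof.** Take the Voronoi partition of a maximal $\gamma2^{-j}$-separated set, and let $E$ be the operator of averaging over its cells. By (2.2), the kernel of $W=(I-E)V_{j+1}$ is at most $C\gamma m_j(1+2^j\rho)^{-D-1}$ in modulus. Fix $\gamma$ so small that $\|W\|_{q\to q}\le1/2$. Since $V_{j+1}A_j=A_j$, we have
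$$T_rA_j=(I-W)^{-1}E\,T_rA_j.$$
There are $m\asymp m_j$ cells, each of measure $\asymp1/m$. Thus $E:L^p\to L^q$ factors through $\ell_p^m\to\ell_q^m$, with outer factors of norms at most $Cm^{1/p}$ and $Cm^{-1/q}$. It remains to use $\|T_rA_j\|_{p\to p}\le Cm_j^{-s}$. □

**Lemma 3.2.** *For $j\ge j_0$ there are $\nu_j\asymp m_j$ and a linear map $U_j:\mathbb R^{\nu_j}\to C^\infty(M)$ with $\widetilde A_jU_j=U_j$ and*
$$\|U_jz\|_u\le Cm_j^{-1/u}\|z\|_{\ell_u},\qquad1\le u\le\infty.\tag{3.1}$$
*The matrix $\Gamma=U_j^*T_rU_j$ satisfies $\Gamma_{ii}\ge cm_j^{-1-s}$ and $\|\Gamma^{-1}\|_{\ell_u\to\ell_u}\le Cm_j^{1+s}$.*

**Proof.** Let $y_1,\dots,y_{\nu_j}$ be a maximal $\kappa2^{-j}$-separated set, with $\kappa\ge1$. Let $K_j$ be the kernel of $A_j$, and put $U_jz=m_j^{-1}\sum_iz_iK_j(\cdot,y_i)$. Then (2.2) gives (3.1) for $u=1,\infty$, and interpolation gives the other $u$.

The entry $\Gamma_{il}$ is $m_j^{-2}$ times the kernel of $T_rA_j^2$ at $(y_i,y_l)$. By (2.4) and (2.2),
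$$\Gamma_{ii}\ge cm_j^{-1-s},\qquad\sum_{l\ne i}|\Gamma_{il}|\le C\kappa^{-D-1}m_j^{-1-s}.$$
Fix $\kappa$ so that $C\kappa^{-D-1}\le c/2$. Diagonal dominance bounds $\Gamma^{-1}$ on $\ell_\infty$, symmetry bounds it on $\ell_1$, and we interpolate. □

The next two lemmas test many frequency levels at once. This idea is Malykhin's [Ma1, Ma2] and builds on Gluskin's averaging method [Gl1]. Lemma 3.3 is an abstract form of the argument in [Ma2]. The use of $k$-th powers in Lemma 3.4 comes from the Welch bounds [We].

**Lemma 3.3.** *Let $q\ge2$, $\mathcal F\subset L^q$ and $\varepsilon=d_n(\mathcal F,L^q)$. Let $(f,Z)$ be a random pair taking finitely many values in $\mathcal F\times L^2$. Suppose $\mathbb E\langle Z,h\rangle^2\le\beta^2\|h\|_2^2$ for all $h\in L^2$. Then*
$$\mathbb E\langle f,Z\rangle\le\varepsilon\,\mathbb E\|Z\|_{q'}+\beta\sqrt n\,\big(\varepsilon+(\mathbb E\|f\|_2^2)^{1/2}\big).$$

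**Proof.** Let $X$, of dimension at most $n$, approximate $\mathcal F$ with error less than $\varepsilon'$. Let $P$ be the orthogonal projection onto $X$. Summing the hypothesis over an orthonormal basis of $X$ gives $\mathbb E\|PZ\|_2^2\le\beta^2n$. If $v\in X$ and $\|f-v\|_q\le\varepsilon'$, then
$$\langle f,Z\rangle=\langle f-v,Z\rangle+\langle v,PZ\rangle\le\varepsilon'\|Z\|_{q'}+(\varepsilon'+\|f\|_2)\|PZ\|_2.$$
Take expectations, apply Cauchy–Schwarz, and let $\varepsilon'\downarrow\varepsilon$. □

**Lemma 3.4.** *Let $0\le a<b$, $\Psi=V_b-V_a$, and let $K$ be the kernel of $T_r\Psi$. Let $k$ be a positive integer with $2k\le q<\infty$, and put $\varepsilon=d_n(T_r:L^1\to L^q)$. Then*
$$\min_yK(y,y)\le Cm_b^{1/q}\varepsilon+\binom{n+k-1}{k}^{\frac1{2k}}\Big(\|\Psi\|_{2k\to2k}\,\varepsilon+\max_y\|K(\cdot,y)\|_{2k}\Big).$$

**Proof.** Let $X$, of dimension at most $n$, approximate the image of the unit ball with error less than $\varepsilon'$. The $k$-th powers of the elements of $\Psi X$ span a space of smooth functions of dimension $N\le\binom{n+k-1}k$. The sum of the squares of an orthonormal basis of this space has integral $N$, so it is at most $N$ at some point $y$. Consequently
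$$|w(y)|\le N^{1/(2k)}\|w\|_{2k}\qquad(w\in\Psi X).$$
Given $\|g\|_1=1$, choose $v\in X$ with $\|T_rg-v\|_q\le\varepsilon'$. Put $h=\Psi T_rg$ and $w=\Psi v$. Since $\|\Psi\|_{q\to\infty}\le Cm_b^{1/q}$,
$$h(y)\le Cm_b^{1/q}\varepsilon'+N^{1/(2k)}\big(\|\Psi\|_{2k\to2k}\,\varepsilon'+\|h\|_{2k}\big).$$
Let $g$ be the normalized indicator of a ball shrinking to $y$. Then $h\to K(\cdot,y)$ uniformly, and the lemma follows. □

## 4. Proofs of Theorems 1.1 and 1.2

Evaluating the integral in Theorem 1.2 gives the four lines of Theorem 1.1(i) for $q<\infty$. Every claimed order changes by a bounded factor when $n$ is multiplied by a constant. By (2.6), we may therefore work with $T_r:L^p\to L^q$, and in the upper estimates we may use rank $Cn$.

For $\max\{p,2\}<q<\infty$ and a constant $C_0\ge m_{j_0+2}$, put
$$J=\{j:\ C_0n\le m_j\le2^DC_0n^{q/2}\}=\{a+1,\dots,b\},$$
$$\omega_j=m_j^{s_*-s},\qquad\alpha=\Big(\sum_{j\in J}\omega_j^\tau\Big)^{1/\tau},\qquad\pi_j=(\omega_j/\alpha)^\tau.$$
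Then $\sum_{J}\pi_j=1$. Once $C_0$ is fixed, $\Phi(n)\asymp n^{-\theta/2}\alpha$.

### 4.1. Lower estimates

Write $\varepsilon=d_n(T_r:L^p\to L^q)$.

*The cases $q\le\max\{p,2\}$ and $q=\infty$.* Take the least $j\ge j_0$ with $\nu_j\ge2n$, so that $m_j\asymp n$. The identity of $\mathbb R^{\nu_j}$ equals $\Gamma^{-1}U_j^*T_rU_j$. Lemma 3.2 therefore gives
$$d_n(\ell_p^{\nu_j}\to\ell_q^{\nu_j})\le Cm_j^{s-1/p+1/q}\varepsilon.$$
By (2.10) and Hölder's inequality, the left side is at least $\frac12\nu_j^{1/q-1/p}$ if $q\le p$, and at least $2^{-1/2}$ if $p\le q\le2$. This proves the lower bound for $q\le\max\{p,2\}$. The bound for $q=\infty$ follows from that for $q=2$.

*The case $p=1$, $2<q<\infty$.* Apply Lemma 3.4 with $k=1$ and $\Psi=\sum_JA_j$. Here $\|\Psi\|_{2\to2}\le1$. By (2.4) and (2.2),
$$K(y,y)\ge c\alpha,\qquad\|K(\cdot,y)\|_2\le C\sum_Jm_j^{1/2-s}\le C(C_0n)^{-1/2}\alpha.$$
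Thus $c\alpha\le CC_0^{1/q}\sqrt n\,\varepsilon+CC_0^{-1/2}\alpha$, with $c,C$ independent of $C_0$. Taking $C_0$ large gives $\varepsilon\ge c\Phi(n)$.

*The case $p>1$, $\max\{p,2\}<q<\infty$.* We use sparse test functions whose density depends on the level. For $j\in J$, let
$$k_j=\begin{cases}1&\text{if }p\le2,\\ \big\lceil\nu_j(n\pi_j/m_j)^{q/(q-2)}\big\rceil&\text{if }p>2,\end{cases}\qquad\lambda_j=\frac{k_j}{\nu_j}\in(0,1].$$
Choose $j$ with probability $\pi_j$. Then choose $z$ uniformly among the vectors in $\{0,\pm1\}^{\nu_j}$ with exactly $k_j$ nonzero coordinates. Given $j$, the covariance matrix of $z$ is $\lambda_jI$. Put
$$f=c_1\lambda_j^{-1/p}T_rU_jz,\qquad Z=\Big(\frac{m_j}{\pi_j\lambda_j}\Big)^{1/2}U_jz.$$
By (3.1), $\|U_jz\|_u\le C\lambda_j^{1/u}$. So for a small constant $c_1$, the function $f$ lies in the image of the unit ball of $L^p$.

Set $w_j=m_j^{1/2-s}\lambda_j^{1/2-1/p}$ and $\Sigma=\sum_J\pi_j^{1/2}w_j$. Lemma 3.2 gives three estimates. First,
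$$\mathbb E\langle f,Z\rangle\ge c\sum_J\pi_j\lambda_j^{-1/p}\Big(\frac{m_j}{\pi_j\lambda_j}\Big)^{1/2}\lambda_jm_j^{-s}=c\Sigma.$$
Second,
$$\mathbb E\langle Z,h\rangle^2=\sum_Jm_j\|U_j^*\widetilde A_jh\|_{\ell_2}^2\le C\sum_J\|\widetilde A_jh\|_2^2\le C\|h\|_2^2.$$
Third,
$$\mathbb E\|f\|_2^2\le C\sum_J\frac{\pi_jw_j^2}{m_j}\le\frac{C\Sigma^2}{C_0n}.$$
The definition of $k_j$ implies $m_j^{1/2}\lambda_j^{1/2-1/q}\le(n\pi_j)^{1/2}+Cm_j^{1/q}$. Hence
$$\mathbb E\|Z\|_{q'}\le C\sum_J\pi_j^{1/2}m_j^{1/2}\lambda_j^{1/2-1/q}\le C\sum_J\big(\pi_j\sqrt n+m_j^{1/q}\big)\le CC_0^{1/q}\sqrt n.$$

Lemma 3.3 now yields $c\Sigma\le CC_0^{1/q}\sqrt n\,\varepsilon+CC_0^{-1/2}\Sigma$. Taking $C_0$ large, we obtain $\varepsilon\ge cn^{-1/2}\Sigma$.

If $p\le2$, then $w_j\asymp\omega_j=\alpha\pi_j^{1/2}$, so $\Sigma\asymp\alpha$. If $p>2$, then $(\frac12-\frac1p)\frac q{q-2}=\frac{1-\theta}2$, and so
$$w_j\ge m_j^{1/2-s}(n\pi_j/m_j)^{(1-\theta)/2}=\omega_j(n\pi_j)^{(1-\theta)/2}=\alpha n^{(1-\theta)/2}\pi_j^{1/2}.$$
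Thus $\Sigma\ge\alpha n^{(1-\theta)/2}$. In both cases $\varepsilon\ge c\Phi(n)$.

All lower estimates for linear widths now follow from $\delta_n\ge d_n$ and (2.7).

### 4.2. Upper estimates

By (2.3), $\delta_n(T_r)\le Cn^{-s+(1/p-1/q)_+}$. This settles $d_n$ for $q\le\max\{p,2\}$ and the last line of Theorem 1.1(ii). By (2.7), the second line of (ii) reduces to the first. The remaining cases use the classical distribution of the rank among frequency levels, as in [BD, Section 4].

*The case $p\le2<q<\infty$*, with $q\le p'$ for linear widths. Write
$$T_r=T_rV_a+\sum_JT_rA_j+T_r(I-V_b).$$
The first term has rank at most $Cn$. Since $m_b\ge n^{q/2}$, the last has norm at most $Cm_b^{-1/q}\omega_b\le Cn^{-1/2}\alpha$.

Put $n_j=\lceil n\pi_j\rceil$, so that $\sum_Jn_j\le Cn$. By Lemma 3.1 and (2.8), there are spaces $X_j$ of dimension at most $n_j$ with the following property. For each $g\in L^p$ there is $v_j\in X_j$ such that
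$$\|T_rA_jg-v_j\|_q\le C\omega_j(n\pi_j)^{-1/2}\|\widetilde A_jg\|_p.$$
If $q\le p'$, the $v_j$ can be chosen to depend linearly and boundedly on $g$. By (2.5),
$$\Big\|\sum_J(T_rA_jg-\widetilde A_jv_j)\Big\|_q^2\le\frac Cn\sum_J\frac{\omega_j^2}{\pi_j}\|\widetilde A_jg\|_p^2.$$
For $p>1$ we have $\omega_j^2/\pi_j=\alpha^2$, and we apply (2.5) again. For $p=1$ we have $\omega_j^2/\pi_j=\alpha\omega_j$ and $\|\widetilde A_jg\|_1\le C\|g\|_1$. Either way, the right side is at most $Cn^{-1}\alpha^2\|g\|_p^2$. Hence $S_{Cn}(T_r)\le C\Phi(n)$.

*The case $2<p<q<\infty$.* We reduce to $p=2$ by a truncation familiar from real interpolation. Let $\|g\|_p\le1$, and put $f_j=T_rA_jg$ and $\gamma_j=m_j^{sp}\|f_j\|_p^p$ for $j\ge1$. By (2.3) and (2.5), $\sum\gamma_j\le C$. Given $\varepsilon>0$, set
$$t_j=(\varepsilon^qm_j^{sp})^{1/(q-p)},\qquad h_j=\widetilde A_j\big(f_j\mathbf 1_{|f_j|\le t_j}\big),\qquad u_j=\widetilde A_j\big(f_j\mathbf 1_{|f_j|>t_j}\big).$$
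Then $f_j=h_j+u_j$.

Let $G=\sum_jt_j^{q-p}|h_j|^p$. We have $\int G\,d\sigma\le C\varepsilon^q$ and
$$|h_j|\le\min\{Ct_j,\ G^{1/p}t_j^{1-q/p}\}.$$
The $t_j$ grow geometrically. Splitting the sum at $t_j=G^{1/q}$ gives $\sum|h_j|\le CG^{1/q}$, so $\|\sum h_j\|_q\le C\varepsilon$.

Since $2/\theta=p(q-2)/(q-p)$, we also have
$$\|u_j\|_2^2\le t_j^{2-p}\|f_j\|_p^p=\gamma_j\,\varepsilon^{2-2/\theta}m_j^{-2s/\theta}.$$
The spectra of the $u_j$ have bounded overlap, so $\|\Lambda^{r/\theta}\sum u_j\|_2\le C\varepsilon^{1-1/\theta}$. As $T_rV_0$ has bounded rank,
$$d_{n+C}(T_r:L^p\to L^q)\le C\varepsilon+C\varepsilon^{1-1/\theta}d_n(T_{r/\theta}:L^2\to L^q).$$
Now $s/\theta>1/2-1/q$, so the preceding case applies. It bounds the last width by
$$Cn^{-1/2}\Big(\int_n^{2n^{q/2}}t^{1-2s/\theta}\,\frac{dt}t\Big)^{1/2}=C\Phi(n)^{1/\theta}.$$
Take $\varepsilon=\Phi(n)$.

*The case $p<q=\infty$*, with $p=1$ for linear widths. Let $\kappa=(s-1/p)/2>0$. The levels with $m_j\le n$ have total rank at most $Cn$. Those with $m_j>n^{1+1/\kappa}$ have total norm at most $Cn^{1/p-s-2}$.

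To each remaining level assign the rank $n_j=\lceil n(n/m_j)^\kappa\rceil$; these ranks sum to at most $Cn$. By Lemma 3.1 and (2.9), the total error on these levels is at most
$$Cn^{1/p-s-1/\bar p}\sum_{m_j>n}(m_j/n)^{-3\kappa/2}\log^{1/2}(em_j/n)\le Cn^{-s+(1/p-1/2)_+}.$$
This finishes the proofs of Theorems 1.1 and 1.2. □

## 5. Proof of Theorem 1.3

The class $\widetilde B$ consists of the functions $c+T_Dg$ with $c\in\mathbb R$ and $\|g\|_1\le1$. It therefore suffices to study $\varepsilon_n=d_n(T_D:L^1\to L^q)$.

For $1\le a<b$, let $K$ be the kernel of $T_D(V_b-V_a)=F(\Lambda)$, where
$$F(\mu)=\mu^{-D}\big(\eta(2^{-b}\mu)-\eta(2^{-a}\mu)\big)\ge0.$$
Put $H=c_M\log(m_b/m_a)$. Frullani's integral gives $c_MD\int_0^\infty F(\mu)\mu^{D-1}d\mu=H$. Partial summation in (2.1) then gives
$$K(y,y)=H+O(1).\tag{5.1}$$
Summing (2.2) over the levels, we obtain for $1\le u<\infty$ and $k\ge1$
$$\|K(\cdot,y)\|_u\le C_um_a^{-1/u},\qquad|\nabla K|\le C2^b,\qquad|K(x,y)|\le C_k(2^a\rho(x,y))^{-k}.\tag{5.2}$$

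The sharp upper bound rests on the next lemma, whose proof is given in Section 5.3.

**Lemma 5.1.** *Let $2<q<4$, $m_a\asymp n/\log n$ and $m_b\asymp n^{q/2}$, with $n$ large. Let $O$ be a ball of radius at most $1/\log n$, and let $N\ge1$. There are measurable functions $u_1,\dots,u_N:O\to[-1,1]$ such that, for every $y\in O$, some coefficients $|c_i|\le(H+C)/N$ satisfy*
$$\Big\|K(\cdot,y)-\sum_{i=1}^Nc_iu_i\Big\|_{L^q(O)}\le CN^{-1/2}\sigma(O)^{1/q}\log^{3/2}n+\frac Cn.$$

### 5.1. Lower estimates

Let $1\le k<q/2$. Apply Lemma 3.4 with $m_a\asymp n^k$ and $m_b\asymp n^{q/2}/\log n$. By (5.1) and (5.2),
$$(1+o(1))\,c_M\Big(\frac q2-k\Big)\log n\le\big((k!)^{-1/(2k)}\|\Psi\|_{2k\to2k}+o(1)\big)\sqrt n\,\varepsilon_n+O(1).$$
For $k=1$ we have $\|\Psi\|_{2\to2}\le1$, and so $\liminf R_n\ge1$.

For $q\ge4$, take $k=\lfloor q/4\rfloor$. By (2.2), $\|\Psi\|_{2k\to2k}$ is bounded by a constant depending only on $M$. Since $(k!)^{1/(2k)}\ge\sqrt{k/e}$, we get $\liminf R_n\ge c\sqrt q$.

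### 5.2. Upper estimates

Take $m_a\asymp n/\log n$ and $m_b\asymp n^{q/2}$. Then
$$H\sim c_M(q/2-1)\log n,\qquad\operatorname{rank}T_DV_a=o(n),\qquad\|T_D(I-V_b)\|_{1\to q}=O(n^{-1/2}).$$
By convexity, it remains to approximate all the functions $K(\cdot,y)$ from one space of dimension at most $n_1=n-\operatorname{rank}T_DV_a\sim n$.

*Arbitrary $q$.* Pajor and Tomczak-Jaegermann [PT] proved that $d_k(U)\le Ck^{-1/2}\,\mathbb E\|U\mathbf g\|$ for every operator $U$ on a finite-dimensional Euclidean space. Here $\mathbf g$ is a standard Gaussian vector and $C$ is absolute.

Take $Uz=\sum_kF(\mu_k)^{1/2}z_ke_k\in L^q$. By (5.1), $\mathbb E\|U\mathbf g\|_q\le\sqrt{q(H+C)}$. Moreover, $K(\cdot,y)=Uz$ for some $z$ with $|z|^2=K(y,y)\le H+C$. Therefore $\limsup R_n\le C\sqrt q$.

*The range $2<q<4$.* Lemma 3.4 loses nothing only if the error has almost constant modulus. To achieve this, we glue local approximations along the lines of a finite plane. The incidence pattern is the one used for Steiner equiangular tight frames [FMT].

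Fix $q/4<\beta<\beta'<1$, and put $t=n^{-\beta/D}$ and $t'=n^{-\beta'/D}$. Let $\{z_i\}$ be a maximal $t$-separated set. It has $O(n^\beta)$ points. Define
$$Q_i=B(z_i,t)\setminus\bigcup_{l<i}B(z_l,t),\qquad Q_i^*=\{x:\rho(x,Q_i)<t'\},\qquad\chi=\sum_i\mathbf 1_{Q_i^*}.$$
The $Q_i$ partition $M$, and $\chi\le C$. Also $\chi(x)=1$ unless $|\rho(x,z_i)-t|\le t'$ for some $i$. The exceptional set has measure $O(t'/t)$, so
$$\|\chi\|_q=1+o(1).\tag{5.3}$$

Let $\ell$ be the largest prime with $\ell^2+\ell\le n_1$. The prime number theorem gives $\ell\sim\sqrt n$. For large $n$ we may identify the indices $i$ with distinct points of the plane $\mathbb F_\ell^2$. This plane has $\ell^2+\ell$ lines. Each point lies on $\ell+1$ of them, and two distinct points $i,l$ lie on exactly one line $L(i,l)$.

Apply Lemma 5.1 to $O=B(z_i,2t)\supset Q_i^*$ with $N=\ell+1$. Label the resulting functions $u_{i,L}$ by the lines $L$ through $i$, and set them equal to zero outside $Q_i^*$. Our approximating space is spanned by the functions
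$$f_L=\sum_{i\in L}u_{i,L},$$
one for each line. Its dimension is at most $n_1$.

Let $y\in Q_i$, and let $c_L$, for $L\ni i$, be the coefficients supplied by the lemma. Then
$$\sum_{L\ni i}c_Lf_L=\sum_{L\ni i}c_Lu_{i,L}+\sum_{l\ne i}c_{L(i,l)}\,u_{l,L(i,l)}.$$
By (5.2), $|K(\cdot,y)|\le C/n$ outside $Q_i^*$. Hence the first sum on the right differs from $K(\cdot,y)$ in $L^q(M)$ by at most
$$Cn^{-1/4-\beta/q}\log^{3/2}n+C/n=o(n^{-1/2}),$$
where we used $\beta>q/4$. The second sum contains only one term for each $l$, so its modulus is at most $\chi\cdot(H+C)/(\ell+1)$.

By (5.3), the total error is at most $(1+o(1))H/\sqrt n$, uniformly in $y$. Thus $\limsup R_n\le1$, and Theorem 1.3 follows. □

### 5.3. Proof of Lemma 5.1

Say that a kernel on $O\times O$ has *mass at most $\lambda$* if it can be written as $\int u_\omega(x)w_\omega(y)\,d\nu(\omega)$. Here $u,w$ are jointly measurable with values in $[-1,1]$, and $\nu$ is a positive measure of total mass at most $\lambda$. Masses add when kernels are added. We first show that $K$ has mass at most $H+C$.

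The functions $F$ form a bounded family of symbols of order $-D$. By the functional calculus of Strichartz ([St]; see also [Ta, Chapter XII]), the operators $F(\Lambda)$ form a bounded family of pseudodifferential operators of order $-D$. Their local symbols are $F(|\xi|_x)+O((1+|\xi|)^{-D-1})$, uniformly in $a,b$.

Place $O$ in a chart of a fixed finite atlas, and change coordinates linearly so that the metric is Euclidean at the center of $O$. For $x\in O$ we have
$$\big|F(|\xi|_x)-F(|\xi|)\big|\le C|\xi|^{-D}/\log n,$$
and this difference vanishes unless $2^{a-1}\le|\xi|\le2^{b+2}$. The majorant has bounded integral over that annulus. Thus, with $c'=c_M/v_D$,
$$K(x,y)=\varrho(y)\Big(c'\int F(|\xi|)\cos\big(\xi\cdot(x-y)\big)\,d\xi+\operatorname{Re}\int e^{i\xi\cdot(x-y)}R(x,\xi)\,d\xi\Big).\tag{5.4}$$
Here $\varrho(y)=1+O(1/\log n)$ comes from the Riemannian density, and $|R(x,\xi)|\le h(\xi)$ with $\int h\le C$. Separating real and imaginary parts shows that the second integral has mass at most $C$.

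Expanding the cosine in the first integral would lose a constant factor, so we use square waves instead. Let $\operatorname{sq}=\operatorname{sign}\cos$. By Parseval's identity,
$$\frac1{2\pi}\int_0^{2\pi}\operatorname{sq}(v+\varphi)\operatorname{sq}(v'+\varphi)\,d\varphi=\sum_{k\text{ odd}}\gamma_k\cos k(v-v'),\qquad\gamma_k=\frac8{\pi^2k^2},\quad\sum_{k\text{ odd}}\gamma_k=1,$$
where $k$ runs over the positive odd integers. Therefore the kernel
$$K_0(x,y)=c'\int F(|\xi|)\sum_{k\text{ odd}}\gamma_k\cos\big(k\xi\cdot(x-y)\big)\,d\xi$$
has mass at most $c'\int F(|\xi|)\,d\xi=H$.

Substitute $\xi\mapsto\xi/k$ in the $k$-th term. Since $\eta$ is monotone, Frullani's integral gives
$$\int\big|k^{-D}F(|\xi|/k)-F(|\xi|)\big|\,d\xi\le2Dv_D\log k.$$
As $\sum\gamma_k\log k<\infty$, the kernel $K_0$ differs from the first term in the parentheses in (5.4) by a kernel of bounded mass. Because $H=O(\log n)$, the factor $\varrho$ adds only a bounded amount. This proves the claim.

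We can now write $K(x,y)=\lambda\,\mathbb E[u(x)w(y)]$ with $\lambda\le H+C$ and $|u|,|w|\le1$. We finish with Maurey's empirical method. Take independent copies $(u_i,w_i)$, $1\le i\le N$, and put
$$E_y(x)=K(x,y)-\frac\lambda N\sum_iw_i(y)u_i(x).$$
Let $Y$ be an $n^{-3}$-net of $O$ with at most $Cn^{3D}$ points, and let $\kappa=\log n\ge q$. Hoeffding's inequality gives
$$\mathbb E\sum_{y\in Y}\int_O|E_y|^\kappa\,d\sigma\le\#Y\,\sigma(O)\big(C\lambda\sqrt{\kappa/N}\big)^\kappa.$$
Choose a realization for which the sum does not exceed this bound. Since $(\#Y)^{1/\kappa}\le C$, Hölder's inequality gives
$$\|E_y\|_{L^q(O)}\le C\lambda\sqrt{\kappa/N}\,\sigma(O)^{1/q}\qquad(y\in Y).$$
For an arbitrary $y\in O$, use the coefficients of a nearest point of $Y$. By (5.2) and $2^b\le Cn^2$, this adds at most $C/n$ to the error. □
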